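\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ee}{\mathbf e}
\newcommand{\rH}{\mathrm H}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\ul}{{\underline\lambda}}
\newcommand{\um}{{\underline\mu}}
\newcommand{\un}{{\underline\nu}}
\newcommand{\ux}{{\underline x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
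\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Primitive extensions of special cycles]{Primitive extensions and the cohomological Kudla conjecture for unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Greer and Tayou that special cycles of codimension up to the middle, on a compactified unitary Shimura variety of signature $(n+1,1)$, form a Hermitian modular form after explicit boundary corrections. The corrected class is the unique extension of the special class that is primitive on the boundary. The corrected series is therefore the image of the Kudla--Millson series under a linear map, and no modularity has to be proved on the boundary. We also recover the quasi-modularity of the series of Zariski closures.
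\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Kudla and Millson \cite{KM} showed that the cohomology classes of special cycles on an orthogonal or unitary Shimura variety are the Fourier coefficients of a holomorphic modular form. When the variety has cusps, the closures of these cycles in a toroidal compactification usually lose this property. Kudla asked whether it can be restored \cite[Problem 3]{Kud}; see also \cite{BRZ}. For ball quotients, the expected answer is as follows.

\begin{conjecture}
On the toroidal compactification of a unitary Shimura variety of signature $(n+1,1)$, the closures of the special cycles of codimension $g$ can be modified by boundary cycles so that their generating series is a holomorphic Hermitian modular form with coefficients in the Chow group.
\end{conjecture}

Greer and Tayou \cite{GT} proved this in cohomology for $g\le n/2$, with explicit corrections. We give a short proof of their results, which also covers $g=(n+1)/2$.

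\subsection{Main results}\label{s:results}

Fix an imaginary quadratic field $k\subset\C$ of discriminant $-d_k$ and an integral Hermitian $\cO_k$-lattice $(L,h)$ of signature $(n+1,1)$. We take $h$ to be linear in the second variable. Put $V=L\otimes\Q$, and let $L^\vee$ be the dual of $L$ for $\langle x,y\rangle=\Tr_{k/\Q}h(x,y)$. Let $\Gamma\subset \mathrm U(L)$ be a subgroup of finite index acting trivially on $L^\vee/L$. It defines a ball quotient $X$ with toroidal compactification $X^\tor$. We assume that $\Gamma$ is neat; Remark \ref{r:neat} removes this assumption. Cohomology has complex coefficients.

Each $\un\in(L^\vee/L)^g$ and $N\in\mathrm{Herm}_g(k)_{\ge0}$ give a special class $[\cZ(\un,N)]\in \rH^{2g}(X)$, and taking closures gives $[\overline\cZ(\un,N)]\in \rH^{2g}(X^\tor)$. The three theorems below are due to Greer and Tayou for $g\le n/2$, and carry the same numbers in \cite{GT}.

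\begin{theorem}\label{t:exist}
Let $2g\le n+1$. One can add to each $[\overline\cZ(\un,N)]$ the class of a $\Q$-cycle supported in $X^\tor\setminus X$ so that the resulting classes form a holomorphic Hermitian modular form
\[
\widetilde\Phi(\tau)=\sum_{\un,N}[\widetilde\cZ(\un,N)]\,q^N\fe_\un
\]
of weight $n+2$ for the Weil representation $\rho_{L,g}$ of $\mathrm U(g,g)(\Z)$.
\end{theorem}

\begin{theorem}\label{t:quasi}
Let $2g\le n+1$. The series $\overline\Phi=\sum_{\un,N}[\overline\cZ(\un,N)]\,q^N\fe_\un$ is a Hermitian quasi-modular form of weight $n+2$ for $\rho_{L,g}$, with the explicit completion \eqref{e:completion}.
\end{theorem}

To describe the corrections, recall that the boundary is a disjoint union of divisors $\iota_J:\cB_J\hookrightarrow X^\tor$, indexed by the isotropic $k$-lines $J\subset V$ modulo $\Gamma$. Fix $J$ and let $M=(J^\perp\cap L)/(J\cap L)$, a positive definite lattice of rank $n$. Let $M_\un\subset(M^\vee)^g$ be the image of $(\un+L^g)\cap(J^\perp)^g$. It is either empty or a coset of $M^g$. Let $M_{\un,N}$ be the finite set of $\ul\in M_\un$ whose Gram matrix $h(\ul)=(h(\lambda_s,\lambda_t))_{s,t}$ equals $N$.

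The divisor $\cB_J$ is the quotient of $M_\R=M\otimes_\Z\R$ by a lattice. In the coordinate $z\in M_\R$ of \S\ref{s:toroidal}, it carries the constant forms
\[
D=\frac{i}{\sqrt{d_k}}\,\partial\bar\partial\, h(z,z),\qquad
f(\lambda)=\frac{i}{\sqrt{d_k}}\,\partial\bar\partial\,|h(\lambda,z)|^2\quad(\lambda\in M_\R).
\]
Its conormal bundle has class $(d_k/r_J)D$ for a rational number $r_J>0$. Choose a basis $(W^\ell_i)_{i\in I_\ell}$ of $\rH^{\ell,\ell}_\prim(\cB_J)$ consisting of algebraic classes, and define harmonic polynomials $P_i^\ell$ on $M_\R^\ell$ by taking primitive parts:
\begin{equation}\label{e:P}
\big(f(\lambda_1)\cdots f(\lambda_\ell)\big)_\prim=\sum_{i\in I_\ell}P_i^\ell(\lambda_1,\dots,\lambda_\ell)\,W_i^\ell .
\end{equation}
Let $\Lambda$ be the raising operator \eqref{e:Lambda}. The main theorem is the following formula.

\begin{theorem}\label{t:explicit}
Let $2g\le n+1$, and put $c_{g,\ell}=\frac{(n-g-\ell)!}{(g-\ell)!\,(n-2\ell)!}$ for $0\le\ell<g$. Theorem \ref{t:exist} holds with
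\begin{multline}\label{e:explicit}
[\widetilde\cZ(\un,N)]=[\overline\cZ(\un,N)]\\
+\sum_J\frac{r_J}{d_k}\sum_{\substack{0\le\ell<g\\ i\in I_\ell}}\ \sum_{\ul\in M_{\un,N}}c_{g,\ell}\,(\Lambda^{g-\ell}P_i^\ell)(\ul)\;\iota_{J*}\big(D^{g-\ell-1}W_i^\ell\big).
\end{multline}
The term indexed by $J$ vanishes if $M_\un$ is empty or $N$ is singular. The class \eqref{e:explicit} is the only extension of $[\cZ(\un,N)]$ to $X^\tor$ whose restriction to every $\cB_J$ is primitive.
\end{theorem}

This is the formula of \cite[Theorem 1.4, Definition 5.1]{GT}, with $c_{g,\ell}P_i^\ell$ in place of their $P_i^{\ell,\ell}$. The constant $c_{g,\ell}$ does not appear there. It only rescales the harmonic polynomials, but it is needed with the normalization \eqref{e:P}. For $g=1$ it is the factor $1/n$ of \cite[Corollary 4.13]{GT}.

\subsection{Previous and related work}

On surfaces, correcting a cycle by projecting its class away from the boundary goes back to Hirzebruch and Zagier \cite{HZ} and, for $n=g=1$, to Cogdell \cite{Cog}. Divisors on compactified ball quotients are treated in \cite{BHKRY}, and zero-cycles in \cite{BRZ}. For modularity in the Chow groups of the open variety, see Raum \cite{Raum}.

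The proof in \cite{GT}, surveyed in \cite{GTsurvey}, uses a lemma going back to \cite{Gre} to split a homology class into an interior part and a boundary part. Modularity is then proved on each part. On the boundary this requires theta series with polynomial weights, a comparison of Weil representations, and an $\mathfrak{sl}_2$-action on polynomials. We take from \cite{GT} the use of the Lefschetz operator of the boundary, the forms $f(\lambda)$, the operator $\Lambda$ and the identity \eqref{e:intertwine}. The description of special cycles near a cusp comes from \cite{How15,GT}. We prove what we use of these.

The closest precedent for our method is due to Ni \cite{Ni}. Using weighted cohomology and mixed Hodge modules, he attaches canonical classes to special cycles in the intersection cohomology of the Baily--Borel compactification, and embeds that group in $\rH^{2g}(X^\tor)$. He observes that in our range their modularity follows from \cite{KM}, because intersection cohomology is then a subspace of $\rH^{2g}(X)$. He leaves open the relation with the corrections of \cite{GT}. We use the same principle with a subspace defined by linear algebra, and this also yields the corrections. Lemma \ref{l:key} is an elementary case of the decomposition theorem \cite{dCM} for the contraction of the boundary, but we do not use that theorem.

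The transformation law of Proposition \ref{p:theta} is essentially \cite[Theorem 2.12]{GT}, whose proof is deferred there to work of Howard; see \cite[Theorem 5.6.1]{How26}. We include a direct proof by the Gaussian method of Borcherds \cite[\S\S3--4]{Bor}. See Roehrig \cite{Roe} for the Siegel case.

\subsection{Strategy of proof}

\begin{itemize}
\item Adding a boundary class to a class on $X^\tor$ changes its restriction to $\cB_J$ by an arbitrary multiple of $D$. For $2g\le n+1$ there is exactly one way to make all these restrictions primitive. The result depends linearly on the restriction to $X$, so the Kudla--Millson theorem gives Theorem \ref{t:exist}.
\item The closure of a special cycle restricts to $\cB_J$ as a sum of products $f(\lambda_1)\cdots f(\lambda_g)$. The Leibniz rule gives the Lefschetz components of such a product, and hence Theorem \ref{t:explicit}.
\item The difference $\widetilde\Phi-\overline\Phi$ is then a sum of weighted theta series, and Theorem \ref{t:quasi} follows by Poisson summation.
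\end{itemize}
Apart from textbook facts, we rely only on the Kudla--Millson theorem and on the construction of $X^\tor$.

\subsection{Organization of the paper}

Section \ref{s:forms} fixes conventions on modular forms and polynomials. Its last subsection is used only for Theorem \ref{t:quasi}. Section \ref{s:shimura} restricts special cycles to the boundary. Section \ref{s:primitive} contains the linear algebra, and Section \ref{s:proofs} proves the theorems.

\section{Hermitian modular and quasi-modular forms}\label{s:forms}

\subsection{Hermitian modular forms}

Let $\mathcal H_g$ be the set of $\tau\in \mathrm M_g(\C)$ with $Y=(\tau-\tau^*)/2i>0$. Write $\ee(t)=\exp(2\pi it)$, $q^N=\ee(\Tr N\tau)$ and $\langle\ux,\underline y\rangle=\sum_s\langle x_s,y_s\rangle$. The group $\mathrm U(g,g)(\Z)$ is generated by
\[
m(A)=\begin{pmatrix}A&0\\0&A^{*-1}\end{pmatrix},\qquad
n(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\qquad
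w_g=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
with $A\in\mathrm{GL}_g(\cO_k)$ and $B\in\mathrm{Herm}_g(\cO_k)$. The Weil representation acts on the basis $(\fe_\un)$ of $\C[(L^\vee/L)^g]$ by
\begin{gather*}
\rho_{L,g}(m(A))\fe_\un=\det(A)^{-n-2}\fe_{\un A^{-1}},\qquad
\rho_{L,g}(n(B))\fe_\un=\ee(\Tr h(\un)B)\,\fe_\un,\\
\rho_{L,g}(w_g)\fe_\un=i^{-ng}\,|L^\vee/L|^{-g/2}\sum_{\un'}\ee(-\langle\un,\un'\rangle)\,\fe_{\un'}.
\end{gather*}
Consider functions $\Phi$ on $\mathcal H_g$ with values in $\C[(L^\vee/L)^g]$, possibly tensored with a finite-dimensional space of coefficients. We say that $\Phi$ \emph{transforms with weight $n+2$} if
\[
\Phi(\gamma\tau)=\det(c\tau+d)^{n+2}\rho_{L,g}(\gamma)\Phi(\tau)\qquad\text{for all }\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in \mathrm U(g,g)(\Z).
\]
A convergent series $\sum_{N\ge0}a_Nq^N$ with this property is a \emph{holomorphic modular form}. A convergent series is \emph{quasi-modular} if it is the constant term of a polynomial in the entries of $Y^{-1}$, with holomorphic coefficients, that transforms with weight $n+2$. That polynomial is its \emph{completion}.

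\subsection{Homogeneous polynomials}

Fix $J$ and $M$ as in \S\ref{s:results}. Let $\cF_{n,\ell}$ be the space of functions $P(\um,\ul)$ on $M_\R^\ell\times M_\R^\ell$ that are antilinear in each $\mu_s$, linear in each $\lambda_t$, and alternating in $\um$ and in $\ul$ separately. In particular $\cF_{n,0}=\C$. We identify $P$ with the polynomial $P(\ul)=P(\ul,\ul)$, which determines it. This polynomial satisfies $P(\ul A)=|\det A|^2P(\ul)$ and vanishes on linearly dependent tuples. The raising operator $\Lambda:\cF_{n,\ell-1}\to\cF_{n,\ell}$ is the exterior product with $h$:
\begin{equation}\label{e:Lambda}
(\Lambda P)(\um,\ul)=\sum_{s,t=1}^{\ell}(-1)^{s+t}\,h(\mu_s,\lambda_t)\,P(\um_{\hat s},\ul_{\hat t}),
\end{equation}
where a hat marks an omitted entry.

\subsection{Completions of theta series}

An orthonormal basis identifies $M_\R^g$ with $\mathrm M_{n\times g}(\C)$, so that $h(\ul)=\ul^*\ul$. For a polynomial $P(\um,\ul)$ in the entries of $\overline{\um}$ and $\ul$, and for $S\in \mathrm M_g(\C)$, put
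\[
P_S=\exp\Big(\sum_{a,s,t}S_{st}\frac{\partial^2}{\partial\overline\mu_{as}\,\partial\lambda_{at}}\Big)P .
\]
Then $(P_S)_{S'}=P_{S+S'}$. If $P\in\cF_{n,g}$, then $P(\um B^*,\ul A)=\det(AB)P(\um,\ul)$ for $A,B\in \mathrm M_g(\C)$, and the chain rule gives
\begin{equation}\label{e:equivariance}
P_{BSA}(\um B^*,\ul A)=\det(AB)\,P_S(\um,\ul).
\end{equation}

\begin{proposition}\label{p:theta}
Let $P\in\cF_{n,g}$ and $S(\tau)=-Y^{-1}/4\pi$. The series $\vartheta_P=\sum_\un\sum_{\ul\in M_\un}P(\ul)q^{h(\ul)}\fe_\un$ is quasi-modular, with completion
\[
\widehat\vartheta_P(\tau)=\sum_\un\sum_{\ul\in M_\un}\varphi_\tau(\ul)\,\fe_\un,\qquad \varphi_\tau(\ul)=P_{S(\tau)}(\ul,\ul)\,q^{h(\ul)} .
\]
\end{proposition}

\begin{proof}
The transformation law for $n(B)$ is clear. For $m(A)$ it follows from $\varphi_{A\tau A^*}(\ul)=\varphi_\tau(\ul A)$, which is a case of \eqref{e:equivariance}. It remains to treat $w_g$.

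Let $\widehat\varphi(y)=\int\varphi(x)\ee(\langle x,y\rangle)dx$ be the Fourier transform on $M_\R^g$ for the self-dual measure. For every polynomial $Q$,
\begin{equation}\label{e:gauss}
\int Q(x,x)\,\ee\big(\langle x,y\rangle-\Tr x\tau^{-1}x^*\big)dx=\det(\tau/i)^n\,Q_{\tau/2\pi i}(y\tau^*,y\tau)\,q^{h(y)} .
\end{equation}
Indeed, for $Q=\ee(\Tr(\alpha\um^*+\ul\beta))$, with complex matrices $\alpha,\beta$, the left side is a Gaussian integral and both sides equal $\det(\tau/i)^n\,\ee(\Tr\,(y+\alpha)\tau(y^*+\beta))$. Differentiating at $\alpha=\beta=0$ gives \eqref{e:gauss} for all monomials.

The imaginary part of $-\tau^{-1}$ has inverse $\tau^*Y^{-1}\tau=\tau Y^{-1}\tau-2i\tau$. Hence $S(-\tau^{-1})+\tau/2\pi i=\tau S(\tau)\tau$. Apply \eqref{e:gauss} to $Q=P_{S(-\tau^{-1})}$, and then \eqref{e:equivariance} with $A=B=\tau$, to get
\begin{equation}\label{e:fourier}
\widehat{\varphi}_{-\tau^{-1}}=i^{-ng}\det(\tau)^{n+2}\,\varphi_\tau .
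\end{equation}

Next let $H=(J\cap L^\vee)/(J\cap L)\subset L^\vee/L$. Linear forms on a primitive sublattice extend to the whole lattice, so the maps $L^\vee\to\Hom(J^\perp\cap L,\Z)$ and $L\to\Hom(J\cap L^\vee,\Z)$ are onto. By the first, $M^\vee=(J^\perp\cap L^\vee)/(J\cap L^\vee)$. By the second, $\nu+L$ meets $J^\perp$ exactly when $\nu\in H^\perp$. Thus $H^\perp/H=M^\vee/M$ and $|L^\vee/L|=|H|^2|M^\vee/M|$. It follows that every Schwartz function $\varphi$ satisfies
\[
\sum_{\ul\in M_\un}\varphi(\ul)=|L^\vee/L|^{-g/2}\sum_{\un'}\ee(-\langle\un,\un'\rangle)\sum_{\ul\in M_{\un'}}\widehat\varphi(\ul).
\]
To see this, note that the last sum depends only on $\un'$ modulo $H^g$. So both sides vanish if $\un\notin(H^\perp)^g$, and otherwise the identity is Poisson summation for the coset $M_\un$. Taking $\varphi=\varphi_{-\tau^{-1}}$ and using \eqref{e:fourier} gives the law for $w_g$.
\end{proof}

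\section{Unitary Shimura varieties and their boundary}\label{s:shimura}

\subsection{Special cycles}

Let $\bD$ be the ball of negative complex lines in $V_\R$, so that $X=\Gamma\backslash\bD$, and let $\mathbb E$ be the tautological line bundle. For $\ux\in V^g$, let $\bD_\ux$ be the set of negative lines orthogonal to $x_1,\dots,x_g$. The locally finite cycle
\begin{equation}\label{e:cycle}
\sum_{\ux\in\un+L^g,\ h(\ux)=N}\bD_\ux
\end{equation}
descends to an algebraic cycle of codimension $\operatorname{rk}N$ on $X$. The product of its class with $c_1(\mathbb E^\vee)^{g-\operatorname{rk}N}$ is $[\cZ(\un,N)]$. The class $[\overline\cZ(\un,N)]$ is defined in the same way, from the closure of the cycle and the canonical extension of $\mathbb E$ recalled below.

\begin{theorem}[Kudla--Millson \cite{KM}]\label{t:KM}
The series $\Phi=\sum_{\un,N}[\cZ(\un,N)]q^N\fe_\un$ is a holomorphic modular form of weight $n+2$ for $\rho_{L,g}$, with coefficients in $\rH^{2g}(X)$.
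\end{theorem}

\subsection{Toroidal compactification}\label{s:toroidal}

We recall the construction of $X^\tor$ from \cite{AMRT}; see \cite[\S3.3]{How15} for this case. Fix $J$. Choose $e\in J_\R$ so that the lattice $\fa=\{a\in\C: ae\in L\}$ has the same covolume $\sqrt{d_k}/2$ as $\cO_k$. If $J\cap L$ is free, a generator will do. Choose an isotropic $e'\in V_\R$ with $h(e,e')=1$, and identify $M_\R$ with $\{e,e'\}^\perp$. Each point of $\bD$ has a unique generator
\[
v=e'+z+we,\qquad z\in M_\R,\quad w\in\C,\qquad R:=-h(v,v)=-h(z,z)-2\operatorname{Re}w>0 .
\]
Since $\Gamma$ is neat, the stabilizer $\Gamma_J$ of $J$ is unipotent. Its elements fix $e$ and act by
\begin{equation}\label{e:heisenberg}
\lambda\mapsto\lambda-h(b,\lambda)e\quad(\lambda\in M_\R),\qquad e'\mapsto e'+b+\big(it-\tfrac12h(b,b)\big)e,
\end{equation}
with $b\in M_\R$ and $t\in\R$. Such an element sends $z$ to $z+b$. The vectors $b$ that occur form a lattice $\Pi$, and $\cB_J=M_\R/\Pi$. For the elements with $b=0$, the number $t$ runs through $(r_J/\sqrt{d_k})\Z$, and this defines $r_J>0$.

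Put $\zeta=\exp(2\pi\sqrt{d_k}\,w/r_J)$. The action of $\Gamma_J$ on the pairs $(z,\zeta)\in M_\R\times\C$ defines a line bundle $\cN_J$ on $\cB_J$, with the Hermitian metric
\[
\|\zeta\|^2=|\zeta|^2\exp\big(2\pi\sqrt{d_k}\,h(z,z)/r_J\big)=\exp\big(-2\pi\sqrt{d_k}\,R/r_J\big).
\]
For large $R_0$, the quotient $\Gamma_J\backslash\{R>R_0\}$ is both a neighbourhood of the cusp in $X$ and a punctured disc bundle in $\cN_J$. Adding the zero section at each cusp gives the smooth projective variety $X^\tor$. The bundle $\mathbb E$ is extended by using the $\Gamma_J$-invariant section $v$ as a frame, so it is trivial near $\cB_J$.

The normal bundle of $\cB_J$ is $\cN_J$. The Chern form of the metric above is $-(d_k/r_J)D$, so
\begin{equation}\label{e:self}
\iota_J^*\iota_{J*}\beta=-\frac{d_k}{r_J}\,D\beta\qquad\text{for }\beta\in \rH^*(\cB_J).
\end{equation}

\subsection{Special cycles in the boundary}

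We identify $\rH^*(\cB_J)$ with the algebra of constant forms on $M_\R$. Put $u_\lambda(z)=h(\lambda,z)$ and
\[
F_\ell(\um,\ul)=\prod_{s=1}^\ell\frac{i}{\sqrt{d_k}}\,du_{\mu_s}\wedge d\overline{u}_{\lambda_s}.
\]
One-forms anticommute, so $F_\ell\in\cF_{n,\ell}\otimes \rH^{\ell,\ell}(\cB_J)$. On the diagonal, $F_\ell(\ul)=f(\lambda_1)\cdots f(\lambda_\ell)$.

Suppose that $\lambda+ae\in L^\vee$, with $\lambda\in M_\R$ and $a\in\C$. As $\Gamma$ acts trivially on $L^\vee/L$, formula \eqref{e:heisenberg} gives $h(\Pi,\lambda)\subset\fa$. So $u_\lambda$ induces a homomorphism $\cB_J\to\C/\overline\fa$. The form $\frac{i}{\sqrt{d_k}}du\wedge d\overline u$ has integral $1$ on $\C/\overline\fa$, and therefore
\begin{equation}\label{e:point}
f(\lambda)=u_\lambda^*[\mathrm{point}].
\end{equation}

\begin{proposition}\label{p:restriction}
We have $\iota_J^*[\overline\cZ(\un,N)]=\sum_{\ul\in M_{\un,N}}F_g(\ul)$.
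\end{proposition}

\begin{proof}
If $N$ is singular, both sides vanish, because $\mathbb E$ is trivial on $\cB_J$ and each $\ul$ is linearly dependent. Assume that $N>0$.

Suppose that the line spanned by $v$ lies on a term $\bD_\ux$ of \eqref{e:cycle}. The positive definite space $v^\perp$ contains each $x_s$. It also contains $e+v/R$, whose square length is $1/R$. By Cauchy--Schwarz,
\[
|h(x_s,e)|^2=|h(x_s,e+v/R)|^2\le N_{ss}/R .
\]
The group $h(L^\vee,e)$ is discrete. So if $R_0$ is large in terms of $N$, only the terms with $\ux\in(J^\perp)^g$ meet $\{R>R_0\}$.

These tuples have the form $x_s=\lambda_s+a_se$. Here $\ul$ runs through $M_{\un,N}$ and, for each $\ul$, the tuple $(a_s)$ runs through one coset of $\fa^g$. The equations of $\bD_\ux$ are $u_{\lambda_s}(z)=-\overline a_s$, and they do not involve $w$. Hence, in the disc bundle over $\cB_J$, the closure of the special cycle is the sum over $\ul\in M_{\un,N}$ of the inverse image of one fibre of
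\[
(u_{\lambda_1},\dots,u_{\lambda_g}):\cB_J\longrightarrow(\C/\overline\fa)^g .
\]
This map is a submersion because $N>0$. By \eqref{e:point}, its fibres have class $F_g(\ul)$.
\end{proof}

\section{Primitive extensions}\label{s:primitive}

From now on $2g\le n+1$.

\subsection{The Lefschetz decomposition}\label{s:lefschetz}

In orthonormal coordinates on $M_\R$, the operator dual to multiplication by $D$ is the contraction
\[
\delta\beta=-i\sqrt{d_k}\,\sum_{a=1}^n\partial_{\overline z_a}\lrcorner\,(\partial_{z_a}\lrcorner\,\beta).
\]
A class is \emph{primitive} if $\delta$ kills it. We use two standard facts about the exterior algebra of a Hermitian space \cite[\S1.2]{Huy}. First, $\rH^{2m}(\cB_J)=\bigoplus_{\ell\le m}D^{m-\ell}\rH^{2\ell}_\prim$, compatibly with Hodge types. Here $\rH^{2\ell}_\prim$ is the kernel of $D^{n-2\ell+1}$ if $2\ell\le n$, and is zero otherwise. Second,
\begin{equation}\label{e:delta}
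\delta(D^sW)=s(n-2\ell-s+1)\,D^{s-1}W\qquad\text{for }W\in \rH^{2\ell}_\prim .
\end{equation}
The eigenvalues of $\delta D$ on $\rH^{2g-2}(\cB_J)$ are thus $(g-\ell)(n-g-\ell+1)$ for $0\le\ell<g$. They are positive, so $\delta D$ is invertible there. Consequently every $\beta\in \rH^{2g}(\cB_J)$ has a unique expression
\begin{equation}\label{e:kappa}
\beta=\beta_\prim+D\,\kappa(\beta),\qquad \beta_\prim\text{ primitive},\quad\kappa(\beta)\in \rH^{2g-2}(\cB_J),
\end{equation}
given by $\kappa=(\delta D)^{-1}\delta$.

Algebraicity follows from a classical argument of Tate \cite{Tate}. By \eqref{e:point}, the $f(\lambda)$ with $\lambda\in M$ are divisor classes. By polarization they span $\rH^{1,1}(\cB_J)$, so their products span $\rH^{\ell,\ell}(\cB_J)$. Hence this space is defined over $\Q$, and all its rational classes are algebraic. For an orthogonal $k$-basis $m_1,\dots,m_n\in M$ we have $D=\sum_a f(m_a)/h(m_a,m_a)$. So $D$, the number $r_J$ and the Lefschetz decomposition are rational. It follows that $\kappa$ preserves algebraic classes, and that the bases $(W_i^\ell)$ of \S\ref{s:results} exist.

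\subsection{Uniqueness of primitive extensions}

Let $\cP\subset \rH^{2g}(X^\tor)$ be the subspace of classes whose restriction to every $\cB_J$ is primitive.

\begin{lemma}\label{l:key}
The restriction map $\cP\to \rH^{2g}(X)$ is injective. For every $\alpha\in \rH^{2g}(X^\tor)$, the class
\[
\widetilde\alpha=\alpha+\sum_J\frac{r_J}{d_k}\,\iota_{J*}\kappa(\iota_J^*\alpha)
\]
lies in $\cP$ and agrees with $\alpha$ on $X$.
\end{lemma}

\begin{proof}
By the Gysin sequence, the classes that vanish on $X$ are the sums $\sum_J\iota_{J*}\beta_J$ with $\beta_J\in \rH^{2g-2}(\cB_J)$. The $\cB_J$ are disjoint, so by \eqref{e:self} such a sum restricts to $-(d_k/r_J)D\beta_J$ on $\cB_J$. If the sum lies in $\cP$, then $\delta D\beta_J=0$, and so $\beta_J=0$ for all $J$. The same computation and \eqref{e:kappa} give $\iota_J^*\widetilde\alpha=(\iota_J^*\alpha)_\prim$.
\end{proof}

\subsection{Lefschetz components of the boundary cycles}

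By \eqref{e:P}, the polynomials $P_i^\ell\in\cF_{n,\ell}$ are the coordinates of $(F_\ell)_\prim$. The Laplacian $\sum_a\partial^2/\partial\overline\lambda_a\partial\lambda_a$ sends $f(\lambda)$ to $D$. So the Laplacian of $F_\ell$ in any one of its vectors is a multiple of $D$, and has no primitive part. Thus the $P^\ell_i$ are harmonic.

\begin{proposition}\label{p:components}
We have $\displaystyle\kappa(F_g)=\sum_{0\le\ell<g}\ \sum_{i\in I_\ell}c_{g,\ell}\,(\Lambda^{g-\ell}P_i^\ell)\;D^{g-\ell-1}W_i^\ell$.
\end{proposition}

\begin{proof}
By the Leibniz rule, $\delta F_\ell(\um,\ul)$ is a sum over pairs $(s,t)$ of terms in which $du_{\mu_s}$ is contracted with $d\overline u_{\lambda_t}$. Moving $\mu_s$ and $\lambda_t$ to the front of their tuples introduces the sign $(-1)^{s+t}$, and $\delta F_1(\mu_s,\lambda_t)=h(\mu_s,\lambda_t)$. Comparing with \eqref{e:Lambda}, we obtain
\begin{equation}\label{e:intertwine}
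\delta F_\ell=\Lambda F_{\ell-1}.
\end{equation}
The operators $\delta$ and $\Lambda$ act on different tensor factors, so they commute. Hence $\delta^{g-\ell}F_g=\Lambda^{g-\ell}F_\ell$.

Write $F_g=\sum_{j\le g}D^{g-j}G_j$ with $G_j\in\cF_{n,g}\otimes \rH^{j,j}_\prim$, and apply $\delta^{g-\ell}$ for some $\ell<g$. By \eqref{e:delta}, the terms with $j>\ell$ are killed, and those with $j<\ell$ remain multiples of $D$. The term with $j=\ell$ becomes
\[
\prod_{s=1}^{g-\ell}s(n-2\ell-s+1)\cdot G_\ell=c_{g,\ell}^{-1}\,G_\ell .
\]
Taking primitive parts gives $G_\ell=c_{g,\ell}\Lambda^{g-\ell}(F_\ell)_\prim$. Since $\kappa(F_g)=\sum_{\ell<g}D^{g-\ell-1}G_\ell$, this proves the formula.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Define
\begin{equation}\label{e:def}
[\widetilde\cZ(\un,N)]=[\overline\cZ(\un,N)]+\sum_J\frac{r_J}{d_k}\,\iota_{J*}\kappa\big(\iota_J^*[\overline\cZ(\un,N)]\big).
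\end{equation}
By \S\ref{s:lefschetz}, the added term is the class of a $\Q$-cycle in the boundary. By Lemma \ref{l:key}, the class \eqref{e:def} lies in $\cP$ and restricts to $[\cZ(\un,N)]$. By the same lemma, restriction has a linear left inverse $\sigma:\rH^{2g}(X)\to\cP$. Hence $[\widetilde\cZ(\un,N)]=\sigma[\cZ(\un,N)]$ for all $\un$ and $N$, that is,
\[
\widetilde\Phi=\sigma\circ\Phi .
\]
This is a holomorphic modular form by Theorem \ref{t:KM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:explicit}]
Substituting Propositions \ref{p:restriction} and \ref{p:components} into \eqref{e:def} gives \eqref{e:explicit}. If $M_\un$ is empty, so is the sum over $\ul$. If $N$ is singular, every element of $\cF_{n,g}$ vanishes on $M_{\un,N}$. Uniqueness is the injectivity in Lemma \ref{l:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:quasi}]
Let $\vartheta_J$ and $\widehat\vartheta_J$ be the series of Proposition \ref{p:theta} for the cusp $J$ and the vector-valued polynomial $F_g$. By \eqref{e:def} and Proposition \ref{p:restriction},
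\[
\overline\Phi=\widetilde\Phi-\sum_J\frac{r_J}{d_k}\,\iota_{J*}\kappa(\vartheta_J).
\]
By Theorem \ref{t:exist} and Proposition \ref{p:theta}, this is quasi-modular, and replacing each $\vartheta_J$ by $\widehat\vartheta_J$ gives a completion $\widehat\Phi$.

To compute it, put $\ul'=\ul Y^{1/2}$. The Laplacian of $f$ is $D$, so \eqref{e:equivariance} with $A=B=Y^{1/2}$ gives
\[
(F_g)_{S(\tau)}(\ul,\ul)=\det(Y)^{-1}\prod_{s=1}^g\Big(f(\lambda'_s)-\frac{D}{4\pi}\Big).
\]
On expanding the product, the term without $D$ is $F_g(\ul)$, and $\kappa$ divides each of the other terms by $D$. Therefore the coefficient of $q^N\fe_\un$ in $\widehat\Phi$ is
\begin{equation}\label{e:completion}
[\overline\cZ(\un,N)]-\sum_J\frac{r_J}{d_k\det Y}\sum_{\ul\in M_{\un,N}}\ \sum_{\emptyset\ne T\subset\{1,\dots,g\}}\iota_{J*}\Big(\frac{D^{|T|-1}}{(-4\pi)^{|T|}}\prod_{s\notin T}f(\lambda_s')\Big).
\end{equation}
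This is the completion announced in the theorem.
\end{proof}

\begin{remark}\label{r:neat}
If $\Gamma$ is not neat, choose a neat normal subgroup $\Gamma'$ of finite index and put $G=\Gamma/\Gamma'$. Then $X_\Gamma^\tor=X_{\Gamma'}^\tor/G$. Pullback identifies $\rH^*(X_\Gamma^\tor)$ with $\rH^*(X_{\Gamma'}^\tor)^G$ and matches the classes $[\overline\cZ(\un,N)]$, taken with their orbifold multiplicities. The group $G$ permutes the boundary divisors, compatibly with $M_\un$, $f$, $D$ and $r_J$, none of which depends on the choice of $e,e'$. So the classes \eqref{e:def} and \eqref{e:completion} are $G$-invariant, and the boundary cycles can be averaged over $G$. The three theorems therefore hold for $\Gamma$, with the formulas read on the cover.
\end{remark}

\end{document}
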